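# A global effective Hamiltonian for 2D black holes with interacting matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** The zero-Hamiltonian problem is solved for the CGHS black hole coupled to scalar fields that may be massive, self-interacting and coupled to the dilaton. We prove that maximal slicing fixes the gauge globally, for data of any size and with no assumption on the singularities. The reduced phase space is a full cotangent bundle. The effective Hamiltonian is non-negative, its flow exists for all time, and it reproduces the whole exterior of the black hole.

## I. Introduction

In a diffeomorphism invariant theory the bulk Hamiltonian is a combination of constraints, and it vanishes once the gauge is fixed. This is the zero-Hamiltonian (ZH) problem. The dynamics must be recovered from end-point terms [1,2] or from a time-dependent canonical transformation [3]. Delfrate, Devecchi and Marchioro [4] applied these methods to the CGHS model [5] without matter, and arrived at the ADM expression of Bilal and Kogan [6]. Their gauge uses the dilaton as the spatial coordinate. It therefore applies only where the dilaton is monotonic, which excludes every Cauchy slice of the eternal black hole.

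Other reductions go further. The vacuum theory was reduced in [7]. For massless, minimally coupled matter, Miković [8] and Kuchař, Romano and Varadarajan [9] mapped the model to a free field. They use its exact solubility and work in an auxiliary flat metric, in which the factor $e^{-2\varphi}$ may pass through zero. The reductions of [10,11] do not rely on the exact solution, but again need a monotonic dilaton. Two-sided phase spaces built on a wormhole length are known for Jackiw–Teitelboim gravity, without and with matter [12,13], and for vacuum dilaton models [14]. In [13] the matter does not affect the metric.

When the metric does respond to the matter, the natural tool is the conformal method of Lichnerowicz and York [15], which Moncrief used to reduce 2+1 gravity [16]. Its difficult step is to show that every solution contains a maximal slice. Bartnik's theorem [17] assumes a uniformity condition in the interior, and Burnett and Rendall [18] treat certain closed spherical universes. Witten [19] has argued that the phase space of asymptotically AdS gravity is a cotangent bundle, but beyond perturbation theory he needs a hypothesis on the singularities. In the CGHS model, maximal slices have been computed for the eternal and shock-wave black holes [20].

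Here we carry the conformal method through for the CGHS model with interacting matter, with no such hypothesis. Both eternal black holes and black holes formed by collapse are covered. To our knowledge this is the first global reduction of the model beyond its exactly soluble cases. The main new ingredient is a bound on the lapse that grows only logarithmically as the slice pinches off. It shows that a slice cannot reach a singularity while it is being deformed into a maximal one.

Section II reviews the constraints and the end-point terms. In Section III we fix the gauge, find the Dirac brackets, prove that the gauge is global and obtain the effective Hamiltonian. Section IV contains the conclusions.

## II. The ZH problem in dilatonic 2D gravity

Put $r=e^{-\varphi}$ and $\psi=\log r$, and set the CGHS constant $\lambda$ to one. In terms of the physical metric, the action is

$$
S=\int d^2x\sqrt{-g}\,\Big[\tfrac14 r^2R+(\nabla r)^2+r^2-\tfrac12 Z(r)(\nabla f)^2-U(r,f)\Big],\tag{1}
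$$

where $f$ takes values in $\mathbb R^d$. We assume that $Z>0$ and $U\ge0$ are smooth, that $U(r,0)=0$, and that

$$
|rZ_r|\le\gamma Z,\qquad |rU_r|\le\gamma U\qquad\text{for some }\gamma<2.\tag{2}
$$

We may take $\gamma\ge1$. The original model has $Z=1$, $U=0$. Any non-negative potential $U(f)$ vanishing at $f=0$ is allowed, and so is $Z=e^{-b\varphi}$ with $|b|<2$.

The field equations are

$$
\begin{gathered}
\Box\psi=2-2(\nabla\psi)^2-\frac{2U}{r^2},\qquad \nabla\cdot(Z\nabla f)=U_f,\\
R=4-4(\nabla\psi)^2-\frac{8U}{r^2}+\frac{Z_r(\nabla f)^2+2U_r}{r},
\end{gathered}\tag{3}
$$

together with

$$
l^\mu l^\nu\nabla_\mu\nabla_\nu\psi=-Z\,(l\cdot\nabla f)^2/r^2\qquad\text{for null } l.\tag{4}
$$

In conformal coordinates, $g=e^{2\omega}(-d\tau^2+d\xi^2)$ and $x^\pm=\tau\pm\xi$, we have $R=-2\Box\omega$. Then (3) is a semilinear wave system for $\Phi=(\omega,\psi,f)$. We use two standard facts about it.

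* Smooth data satisfying the constraints have a maximal globally hyperbolic development $\mathcal D$ [21]. It is an open union of characteristic triangles based on the initial curve, so it is causally convex in the $(\tau,\xi)$ plane.
* For data on a uniformly spacelike arc, the thickness of the local existence region depends only on bounds for $\Phi$ and $\partial\Phi$ on the arc.

**Constraints.** Consider a spacelike curve with line element $\Lambda\,dy$, unit tangent $\mathbf e$ and future unit normal $\mathbf n$. A prime denotes the derivative with respect to arclength. Define

$$
\nabla_{\mathbf e}\mathbf n=k\,\mathbf e,\qquad w=\psi',\qquad \kappa=\mathbf n(\psi),\qquad K=k+2\kappa .
$$

The curve is called *maximal* if $K=0$, that is, if it extremizes $\int r^2\Lambda\,dy$. The momenta conjugate to $\Lambda$, $r$ and $f$ are

$$
p=-r^2\kappa,\qquad \Pi=-\Lambda rK,\qquad \Lambda\pi,\quad\text{with }\pi=Z\,\mathbf n(f).\tag{5}
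$$

The constraints are

$$
\mathcal H=\Lambda\Big(\frac{p^2}{r^2}+rr''-r^2+\rho\Big)-\frac{p\,\Pi}{r},\qquad
\mathcal P=\Pi\,\partial_yr-\Lambda\,\partial_yp+\Lambda\pi\cdot\partial_yf,\tag{6}
$$

where $\rho=\pi^2/2Z+Zf'^2/2+U$. Put $j=\pi\cdot f'$, and let $\rho_r$ be the derivative at fixed $f$, $f'$, $\pi$. Our assumptions give

$$
|j|\le\rho,\qquad |r\rho_r|\le\gamma\rho .\tag{7}
$$

In terms of $h_\pm=w\pm\kappa$, the equations $\mathcal H=\mathcal P=0$ read

$$
h_\pm'=1-h_\pm^2\pm Kh_\pm-(\rho\pm j)/r^2 .\tag{8}
$$

Their mean is

$$
w'=1-w^2+\tfrac14(K^2-k^2)-\rho/r^2 .\tag{9}
$$

Move the curve through a solution with velocity $N\mathbf n+\beta\mathbf e$, and let a dot denote $d/ds$ along the motion. Then

$$
\dot\psi=N\kappa+\beta w,\quad \frac{\dot\Lambda}{\Lambda}=Nk+\beta',\quad \nabla_s\mathbf e=(N'+k\beta)\mathbf n,\quad \dot K=-LN+\beta K',\tag{10}
$$

where

$$
LN=-r^{-2}(r^2N')'+QN,\qquad Q=k^2+\frac{2\rho-r\rho_r}{r^2}.\tag{11}
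$$

To obtain the last equation in (10), take $\beta=0$. Hamilton's equation gives

$$
-\dot\Pi/\Lambda=rN''+2r'N'+N(2r''-2r-2r\kappa^2+r\kappa K+\rho_r),
$$

while (5) gives $-\dot\Pi/\Lambda=r\dot K+rNK(k+\kappa)$. One then eliminates $r''$ with $\mathcal H=0$. This is the weighted Raychaudhuri equation familiar from Bakry–Émery geometry [22]. By (7),

$$
k^2+(2-\gamma)\rho/r^2\le Q\le k^2+4\rho/r^2 .\tag{12}
$$

**Ends.** Where the matter vanishes and $\nabla r$ is spacelike, Birkhoff's theorem [23] gives

$$
g=-F\,dT^2+\frac{dr^2}{r^2F},\qquad F=1-\frac{2M}{r^2},
$$

with $T$ increasing to the future. On a maximal curve there, $p$ is constant and $w^2=F+p^2/r^4$. If the curve is followed outwards it reaches $r=\infty$. With a suitable origin for the arclength $y$, it is given by

$$
r^2=e^{2|y|}+M+\tfrac14(M^2-p^2)e^{-2|y|},\qquad T=t+\int_r^\infty\frac{p\,dr}{r^3F|w|}.\tag{13}
$$

We call this an *outer end*, with mass $M$ and time $t$.

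A *slice* is a smooth solution of the constraints on $\mathbb R$, with $r>0$, such that $f$, $\pi$ and $K$ have compact support and the right end is an outer end. There are two sectors.

* In the **two-sided sector** the left end is also an outer end.
* In the **one-sided sector** the left end is a *throat*: $r=e^y$, $\Lambda=1$, $p=0$. This is a static line in the linear dilaton vacuum, as in gravitational collapse.

The labels $\pm$ on $M$, $t$, $p$ and $N$ refer to the right and left ends. In the one-sided sector $t_-$, $M_-$ and $N_-$ are omitted. No sign is assumed for the masses.

The development $\mathcal D$ of a slice contains two static vacuum wedges, the domains of dependence of its far ends. We relabel $x^\pm$ so that in these wedges $\tau=T$ and $\xi$ is the tortoise coordinate, oriented to the right. A *slice of* $\mathcal D$ is a Cauchy curve whose induced data form a slice. Two slices are *gauge equivalent* if they lie in one spacetime and have the same times $t_\pm$. The reduced phase space is the set of equivalence classes. Smoothness on these spaces means smoothness along finite-dimensional families with supports in a fixed compact set.

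**End-point terms.** Let $\Omega$ be the canonical two-form of the pairs (5), with $y$ normalized in the ends as above. Let $\dot z$ be the variation of the data under a motion through slices of $\mathcal D$. By (13), in an outer end $N=N_\pm+O(r^{-2})$ with $N_\pm=\dot t_\pm$, while $N'$ and $\beta$ are $O(r^{-2})$.

Now vary $\int(N\mathcal H+\Lambda^{-1}\beta\mathcal P)\,dy=0$ along any direction $\delta z$ tangent to the space of slices. The bulk term is $\Omega(\dot z,\delta z)$. The boundary term is $[Nr\,\delta r'-(Nr)'\delta r-\beta\,\delta p]$. It vanishes at a throat, and in an outer end we evaluate it with $r=e^{|y|}+\frac M2e^{-|y|}+O(e^{-3|y|})$. The result is the Regge–Teitelboim identity [2]

$$
\Omega(\dot z,\delta z)=N_+\,\delta M_++N_-\,\delta M_- .\tag{14}
$$

Gauge directions are thus null for $\Omega$, and the masses generate the time translations. To solve the ZH problem we must find one representative in each gauge class, and express $\Omega$ and $M_\pm$ in terms of unconstrained variables.

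## III. The 2D black hole

### A. Gauge fixing and Dirac brackets

We impose $K=0$ and use the arclength $x$ as coordinate. The constraints become

$$
p'=j,\qquad -r''+r=\sigma(x,r),\qquad \sigma=\frac{\rho}{r}+\frac{p^2}{r^3}.\tag{15}
$$

The second is the Lichnerowicz equation of the model.

In the two-sided sector we fix the origin of $x$ by requiring $r\sim e^{|x|-\ell/2}$ at both ends. This defines $\ell$, the renormalized length of the wormhole. We put $P=\frac12(p_++p_-)$, so that

$$
p(x)=P+\tfrac12\int\operatorname{sgn}(x-x')\,j(x')\,dx',\qquad A_+=A_-=e^{-\ell/2}.\tag{16}
$$

In the one-sided sector we require $r\sim e^x$ on the right, and

$$
p(x)=\int_{-\infty}^xj\,dx',\qquad A_+=1,\quad A_-=0 .\tag{17}
$$

In both cases put $r_0=A_+e^x+A_-e^{-x}$. The free data form the vector space

$$
\Gamma=\{(\ell,P,f,\pi)\}\quad\text{or}\quad\Gamma=\{(f,\pi)\},\qquad \ell,P\in\mathbb R,\quad f,\pi\in C_c^\infty(\mathbb R,\mathbb R^d).
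$$

**Proposition 1.** *Each point of $\Gamma$ determines exactly one maximal slice, which depends smoothly on the point. Its dilaton satisfies*

$$
r(x)=r_0(x)+\tfrac12\int e^{-|x-x'|}\,\sigma\big(x',r(x')\big)\,dx',\tag{18}
$$

*and its masses are*

$$
M_\pm=2A_+A_-+A_\pm\int e^{\pm x}\,\sigma\,dx .\tag{19}
$$

*Proof.* By (7), $r\sigma_r\le(\gamma-1)\sigma$. Hence $\sigma/r$ is non-increasing in $r$, and

$$
\sigma(x,r)\le(r/r_0)^{\gamma-1}\sigma(x,r_0)\qquad\text{for } r\ge r_0 .
$$

Let $\phi$ be the integral term of (18) evaluated at $r_0$. The function $\sigma(x,r_0)$ is $O(e^{-3|x|})$ in an outer end and vanishes in a throat. So $\phi=O(e^{-|x|})$, and $\phi\le Cr_0$ for some $C$.

Since $\gamma<2$, we can choose $\mu$ with $(1+C\mu)^{\gamma-1}\le\mu$. The right side of (18) then maps the convex set $\{r_0\le r\le r_0+\mu\phi\}$ into itself. The map is continuous for locally uniform convergence, and its image is locally equicontinuous. The Schauder–Tychonoff theorem gives a fixed point. This is a smooth positive solution of (15) with the required ends.

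If $r_1$ and $r_2$ are two solutions, then $u=r_1/r_2$ satisfies

$$
(r_2^2u')'=r_1r_2\Big(\frac{\sigma(x,r_2)}{r_2}-\frac{\sigma(x,r_1)}{r_1}\Big)\ge0\qquad\text{where }u>1 .
$$

Moreover $u\to1$ in an outer end, and $u$ is constant in a throat. The maximum principle gives $u\le1$, and by symmetry $u=1$.

The linearized equation is $(r^2v')'=r^2(\sigma/r-\sigma_r)v$ for $v=\delta\psi$, and it obeys the same maximum principle. As the solution is explicit in the ends, we have a non-degenerate two-point boundary problem. Smooth dependence follows from the implicit function theorem.

Finally, (18) gives, as $x\to+\infty$,

$$
r=A_+e^x+\Big(A_-+\tfrac12\int e^{x'}\sigma\,dx'\Big)e^{-x}+O(e^{-3x}).
$$

By (13), $M_+$ is the constant term of $r^2$. The left end is treated in the same way. ∎

To find the symplectic structure, return to a coordinate $y$ normalized as in Section II. Then $\Lambda=\partial_yx$ and $\delta f|_y=\delta f|_x+f'\delta x$. Since $\Pi=0$, the canonical one-form is

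$$
\int\big(p\,\delta\Lambda+\Lambda\pi\cdot\delta f|_y\big)dy=\big[p\,\delta x\big]_{-\infty}^{+\infty}+\int(j-p')\,\delta x\,dx+\int\pi\cdot\delta f|_x\,dx .
$$

The middle term vanishes by (15). In the two-sided sector $x=y\pm\ell/2$ in the ends, so the first term is $P\,\delta\ell$. In the one-sided sector it is zero, because $\delta x=0$ on the right and $p=0$ on the left. The non-vanishing Dirac brackets are therefore

$$
\{\ell,P\}_D=1,\qquad \{f^a(x),\pi_b(x')\}_D=\delta^a_b\,\delta(x-x'),\tag{20}
$$

the first being absent in the one-sided sector.

### B. Two estimates

It remains to show that every gauge class contains exactly one maximal slice. Our first estimate is the CGHS version of the bound on optical scalars due to Malec and Ó Murchadha [24].

**Lemma 2.** *On every slice, $|h_\pm|\le1+\sup|K|$. On a maximal slice the mass function $m=r^2(1-h_+h_-)$ satisfies $m\ge2|p|$.*

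*Proof.* By (7) and (8), $h_\pm'<0$ wherever $|h_\pm|>1+\sup|K|$. A value above this range would keep growing towards the left end, and a value below it would keep falling towards the right end. Both contradict $|h_\pm|\to1$. If $|h_\pm|\le1$, then $1-h_+h_-\ge|h_+-h_-|=2|p|/r^2$. ∎

This bound alone does not prevent $r$ from tending to zero somewhere on the slice. Such pinching is among the possible outcomes listed in [24]. The next estimate is what excludes it.

**Lemma 3.** *Let $b$ be a smooth function supported in a compact interval $I$, and let $N_\pm\in\mathbb R$. On any slice, $LN=b$ has exactly one solution with $N\to N_\pm$ in the outer ends and $N'=0$ in a throat. It satisfies*

$$
\sup|N|\le N_*+e\,\sup|b|\,\Big(\frac1{2-\gamma}+\Delta\Big),\tag{21}
$$

*where $N_*=\max|N_\pm|$ and $\Delta=\max_I\psi-\min_I\psi$.*

*Proof.* In an outer end the solutions of $LN=0$ are spanned by $|w|$, which tends to 1, and by $|w|\int_x^{\pm\infty}(rw)^{-2}dx$, which is $O(r^{-2})$. So the end conditions are equivalent to linear boundary conditions at two finite points, with coefficients depending smoothly on the data there. Since $Q\ge0$, the maximum principle gives uniqueness, and hence existence.

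Let $0<a\le2-\gamma$, so that $a\le1$. From (9), (11) and (12),

$$
r^aL\,r^{-a}=a+(a-a^2)w^2+\frac a4(K^2-k^2)-\frac{a\rho}{r^2}+Q\ \ge\ a .\tag{22}
$$

It follows that

$$
\bar N=N_*+a^{-1}\sup|b|\,\big(\max_Ir\big)^a\,r^{-a}
$$

satisfies $L\bar N\ge|b|$. It tends to $N_*$ in an outer end, and $\bar N'\le0$ in a throat. Hence $|N|\le\bar N$.

Now choose $a^{-1}=(2-\gamma)^{-1}+\Delta$. Then $(\max_Ir/r)^a\le e^{a\Delta}\le e$ on $I$, which proves (21) there. Outside $I$ we have $LN=0$, and the maximum principle extends the bound. ∎

### C. The gauge is global

We now deform an arbitrary slice along its normal, so that $K$ decreases linearly to zero. In this subsection the label $y$ is carried along by the motion.

**Proposition 4.** *Let $\Sigma_0$ be a slice of $\mathcal D$ with $K=K_0(y)$, and let $N_\pm\in\mathbb R$. There is a unique family of slices $\Sigma_s$ of $\mathcal D$, $0\le s\le1$, moving with velocity $N\mathbf n$, where $N$ is the solution of $LN=K_0(y)$ given by Lemma 3. Along this family*

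$$
K=(1-s)K_0(y),\qquad \dot t_\pm=N_\pm .
$$

*The family depends continuously on $\Sigma_0$ and $N_\pm$.*

*Proof.* Fix a compact interval $I\supset\operatorname{supp}K_0$.

*Step 1: local existence.* Take a compact interval $J=[y_0,y_1]\supset I$ whose end points lie in the vacuum wedges. Suppose we are given a point $X_0$, a unit vector $\mathbf e_0$ at $X_0$, and a positive function $\Lambda\in C^0(J)$. The Frenet equations

$$
\partial_yX=\Lambda\,\mathbf e,\qquad \nabla_y\mathbf e=\Lambda\big[(1-s)K_0-2\kappa\big]\mathbf n
$$

then determine an arc starting from $(X_0,\mathbf e_0)$, on which $K=(1-s)K_0$. In the one-sided sector we keep $\mathbf e_0$ orthogonal to $\partial_T$.

For data near those of $\Sigma_0$, the arc lies in $\mathcal D$ and ends in the wedges. There it continues to infinity as a maximal curve. The completed curve is a Cauchy curve of the plane contained in $\mathcal D$, and so it is Cauchy for $\mathcal D$ by causal convexity. Lemma 3 supplies $N$ on it. Consider

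$$
\dot X_0=N(y_0)\,\mathbf n,\qquad \nabla_s\mathbf e_0=N'(y_0)\,\mathbf n,\qquad \dot\Lambda=Nk\Lambda .\tag{23}
$$

In a throat, $N'=0$ preserves the condition on $\mathbf e_0$. Solutions of ordinary differential equations depend smoothly on their coefficients. So (23) is a smooth differential equation on a Banach manifold, and it has a unique local solution, continuous in the data. The solution is smooth in $y$, since $Nk$ has one more $y$-derivative than $\Lambda$.

Let $\tilde N\mathbf n+\tilde\beta\mathbf e$ be the actual velocity of the arc. Comparing (10) with (23), and using $\dot K=-K_0$, we find

$$
\tilde\beta'=-k(\tilde N-N),\qquad L(\tilde N-N)=\tilde\beta K' .
$$

The functions $\tilde\beta$, $\tilde N-N$ and $(\tilde N-N)'$ vanish at $y_0$. Hence $\tilde N=N$ and $\tilde\beta=0$ on $J$. Outside $J$ both $\tilde N$ and $N$ are annihilated by $L$, so they agree there too, and we extend the label $y$ along the normal trajectories. In particular $\dot t_\pm=N_\pm$.

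*Step 2: the slices do not pinch.* Suppose the family exists for $s<s_*\le1$. All bounds below are uniform in $s$. Since $|K|\le\sup|K_0|$, Lemma 2 bounds $w$, $\kappa$ and $k$. From $\dot\psi=N\kappa$ and (21),

$$
\Delta(s)\le\Delta(0)+C\int_0^s\big(1+\Delta(s')\big)\,ds' .
$$

Gronwall's inequality bounds $\Delta$, and then (21) bounds $N$. By (10), $\psi$ and $\log\Lambda$ differ from their initial values by bounded amounts on the whole line.

Light rays move with $|dy/ds|=|N|/\Lambda\le C$. So there is a fixed compact interval whose complement stays inside the vacuum wedges. Let $J$ now be any compact interval containing it and $I$.

Integrating (9) over $J$ bounds $\int_J\rho\,dx$. This bounds $\int_Jf'^2dx$, and hence $\sup|f|$, because $f$ vanishes at the ends of $J$. By (12) it also bounds $\int_JQ\,dx$. As $N$ is bounded, the mean value theorem and the equation $(r^2N')'=r^2(QN-K_0)$ then bound $N'$ on $J$.

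*Step 3: the slices stay inside $\mathcal D$.* Put $l_\pm=\mathbf n\pm\mathbf e$. Along the light ray with velocity $Nl_\mp$, (10) gives, for any function $\chi$,

$$
\frac{d}{ds}(l_\pm\chi)=-N\,\Box\chi+(\pm N'-Nk)\,l_\pm\chi .\tag{24}
$$

Rays traced back from $J$ to $s=0$ remain in a larger compact interval, on which Step 2 also applies. We use (24) three times.

1. Take $\chi=x^\pm$, for which $\Box\chi=0$. We have $l_\pm x^\pm=2e^{-\omega\pm\vartheta}$, where $\vartheta$ is the rapidity of the slice in the coordinate frame. Both quantities stay between positive constants. So $\omega$ is bounded and the arcs are uniformly spacelike. The coordinates $x^\pm$ are bounded too, each being constant along one family of rays.
2. Take $\chi=f$. We know that $r^{\pm1}$, $f$ and $\nabla\psi$ are bounded. By (3), $\Box f$ is then an affine function of $\nabla f$ with bounded coefficients. Gronwall's inequality bounds $\nabla f$.
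3. Take $\chi=\omega$. Now $\Box\omega=-R/2$ is bounded by (3), and so $\nabla\omega$ is bounded.

Thus $\Phi$ and $\partial\Phi$ are bounded on the arcs over any compact interval. By local existence and maximality, $\mathcal D$ contains a neighbourhood of fixed thickness of each arc over $J$. These arcs therefore remain in a compact subset of $\mathcal D$.

The right side of (23) is bounded, so $(X_0,\mathbf e_0,\Lambda)$ converges as $s\to s_*$. The limit defines an arc in $\mathcal D$ that ends in the wedges, and hence a slice. Step 1 continues the family from there, and it reaches $s=1$. ∎

**Proposition 5.** *For each choice of the times $t_\pm$, the spacetime $\mathcal D$ contains exactly one maximal slice.*

*Proof.* For existence, start from any slice and apply Proposition 4, with $N_\pm$ equal to the required change in $t_\pm$.

For uniqueness, we first show that the maximal slices with given times are isolated. At fixed $t_+$, maximal curves are labelled by $p_+$. Varying $p_+$ gives a non-zero solution of $LN=0$ that tends to zero on the right. By the uniqueness in Lemma 3, it cannot also satisfy the homogeneous condition on the left. In the two-sided sector this says that $\partial t_-/\partial p_+\ne0$. In the one-sided sector it says that $\partial p_-/\partial p_+=-r^2N'\ne0$, whereas a throat requires $p_-=0$. In either case the solution is isolated.

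Now take two maximal slices with the same times, and write them as graphs $\tau=\tau_i(\xi)$. Their convex combinations are spacelike, and they lie in $\mathcal D$ by causal convexity. In a throat they are static. In an outer end all slopes tend to zero, and each combination approaches in $C^1$ the curve (13) with the interpolated value of $p$. We can therefore join it to that curve by a fixed cut-off at large $r$, keeping it spacelike. This gives a continuous path of slices between the two given ones, all with the same times.

Apply Proposition 4 to each member of the path, with $N_\pm=0$. The two given slices do not move, since $N=0$ on them. We obtain a continuous path of maximal slices with fixed times that joins them. Such slices are isolated, so the path is constant. ∎

### D. The effective Hamiltonian

Propositions 1 and 5 identify the reduced phase space with $\Gamma$. Translating the times $t_\pm$ carries maximal slices to maximal slices. By Proposition 4 with $K_0=0$, this defines commuting flows on $\Gamma$ that exist for all time. Equations (14) and (20) show that their generators are the functions (19). Each mass is the same on all slices of $\mathcal D$, so $\{M_+,M_-\}_D=0$.

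When both clocks advance at unit rate, the two-sided black hole is governed by

$$
\boxed{\,H_{\rm eff}=4e^{-\ell}+2e^{-\ell/2}\int dx\,\cosh x\,\Big(\frac{\rho}{r}+\frac{p^2}{r^3}\Big)\,}\tag{25}
$$

and the one-sided black hole by

$$
\boxed{\,H_{\rm eff}=\int dx\;e^{x}\Big(\frac{\rho}{r}+\frac{p^2}{r^3}\Big).}\tag{26}
$$

Here $p$ is given by (16) or (17), and $r$ by (18). The first Hamiltonian is strictly positive. The second is non-negative and vanishes only on the linear dilaton vacuum. This recovers the positivity of the energy (compare [25]).

We next show that the evolution does not stop short of any exterior event. Let $\Sigma_t$ now denote the maximal slice with $t_\pm=t$. Its lapse satisfies $0<N\le1$ by the maximum principle, so these slices foliate an open subset of $\mathcal D$.

**Proposition 6.** *Let $q$ lie to the future of $\Sigma_0$. Suppose that the right-moving light ray from $q$ reaches future null infinity, meaning that $x^+\to\infty$ and $r\to\infty$ along it. Then $q$ lies on some $\Sigma_t$. The same holds with time reversed, and for the left end in the two-sided sector.*

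*Proof.* On a maximal slice, (8) gives

$$
m'=h_+(\rho-j)+h_-(\rho+j),
$$

and $m=2M_+$ in the right end. Put $r_1^2=4M_++1$ and move inwards from that end. While $h_\pm>0$ we have $m\le2M_+$. If also $r\ge r_1$, then $h_+h_->\frac12$, and so $h_\pm>\frac12$ by Lemma 2. These inequalities therefore persist up to the first point $x_1$ at which $r=r_1$.

On $[x_1,\infty)$ we have

$$
\tfrac12\le w\le1,\qquad m'\ge\rho,\qquad 2|p|\le m\le2M_+ .
$$

Hence $\int_{x_1}^\infty\rho\,dx\le2M_+$ and $\int_x^\infty r^{-2}dx'\le r(x)^{-2}$. With (12) this gives $\int_{x_1}^\infty r^2Q\,dx\le9M_+$.

At some point of $[x_1,x_1+1]$ we have $N'\le1$, and $r\le e\,r_1$ there. The lapse equation then gives $r^2N'\le C_1:=e^2r_1^2+9M_+$ for $x\ge x_1+1$. Integrating in from infinity, $N\ge1-C_1/r^2$. Thus, for all $t$,

$$
Nh_-\ge\tfrac14\qquad\text{wherever }x\ge x_1\text{ and }r^2\ge2C_1 .\tag{27}
$$

Suppose that $q$ lies on no $\Sigma_t$. Then its ray lies to the future of all of them. Choose $v$ so large that $r^2\ge2C_1$ for $x^+\ge v$, both on the ray and on $\Sigma_0$. By (4), $\psi$ is concave along null geodesics. So $r^2\ge2C_1$ throughout the region $x^+\ge v$ between $\Sigma_0$ and the ray.

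For every $t\ge0$, the part of $\Sigma_t$ with $x^+\ge v$ lies in this region, and (27) applies to it. Its end point $q_t$ moves along $x^+=v$ with velocity $Nl_-$. Hence

$$
\frac{d}{dt}\psi(q_t)=-Nh_-\le-\tfrac14\qquad\text{for all }t\ge0,
$$

which contradicts $r(q_t)^2\ge2C_1$. ∎

We have proved the following.

**Theorem.** *For the action (1) under the assumptions of Section II, in either sector:*

1. *The reduced phase space is the whole of $\Gamma$, with the canonical brackets (20).*
2. *The asymptotic time translations are generated by the commuting functions (19). Their flows exist for all time from every point of $\Gamma$.*
3. *Each orbit of the Hamiltonian (25) or (26) gives a foliation by Cauchy slices that covers the entire exterior of the corresponding spacetime.*

As a check, remove the matter in the two-sided sector. Then (13) holds on the whole slice with $p=P$, and matching its two ends gives $M^2-P^2=4e^{-2\ell}$. Hence

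$$
H_{\rm eff}=2\sqrt{P^2+4e^{-2\ell}} .\tag{28}
$$

This is the square root of a Liouville Hamiltonian of the kind found in [12]. Its orbits are $P=M\tanh2(t-t_0)$, and $\dot\ell\to2$ at late times. That is the growth rate of the limiting maximal slice $r^2=M$ inside the horizon. In the one-sided sector, weak fields give $r\approx e^x$, and (26) reduces to the flat-space energy $\int\rho\,dx$. In all cases $M_+=\lim_{x\to\infty}e^{-2\varphi}(1+\varphi')$, which is an ADM boundary expression of the type obtained in [4,6].

The restriction $\gamma<2$ cannot be relaxed to $\gamma\le2$. For $Z=r^2$ and $U=0$, equation (15) gives $r''\le(1-\frac12f'^2)\,r$. If $f'^2\ge4$ on an interval of length 4, then $r''+r\le0$ there, and Sturm comparison forces $r$ to vanish. Such points of $\Gamma$ correspond to no slice, so Proposition 1 fails.

## IV. Conclusions

We have solved the ZH problem globally for the CGHS black hole with scalar matter satisfying (2). The true degrees of freedom are the matter fields and, for a two-sided hole, the wormhole length with its momentum. They are canonical and subject to no constraint or inequality, and the dilaton is automatically positive. Unlike the gauge of [4], maximal slicing applies to every solution in both sectors. Unlike the reductions of [8,9], ours does not need the model to be soluble. The cotangent-bundle picture discussed in [19] therefore holds in this model with no hypothesis on the singularities.

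The result is classical and concerns smooth, compactly supported matter. With matter present the Hamiltonian is non-local, since it involves the solution of (18). The slices cross the horizon, but they need not cover the whole interior. Quantization of (25) and (26), and the global problem for the borderline coupling $Z=e^{-2\varphi}$, are not treated here.
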